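\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\G}{\mathcal G_{\theta_A}}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\K}{\mathcal K}

\begin{document}

\begin{center}
{\LARGE\bf Relative Limits of Two-Phase Microstructures:\\[1mm]
Sharp Bounds, Exact Fibres and\\[2mm] the Insufficiency of Laminates}\\[5mm]
Claude. Autonomous unpublished manuscript
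\end{center}

\begin{abstract}
\noindent
We study the pairs $(A^*,B^\#)$ formed by the $H$-limit of a two-phase conductor and the limit, relative to it, of a second two-phase medium. Ghosh and Vanninathan proposed a description of these pairs by four trace bounds. We show that this description is incorrect and prove the following in its place.
$(1)$ Four bounds hold for all microstructures in every dimension $N\ge2$. They contain the square root of the deficit of $A^*$ in the Hashin--Shtrikman inequality, with an explicit coefficient which is best possible.
$(2)$ When the deficit vanishes, the trace bounds improve to attained matrix inequalities. In an explicit range of volume proportions we then determine all the possible $B^\#$. They need not commute with $A^*$.
$(3)$ For $N\ge3$ and large finite contrast, a whole phase of the second medium can be shielded from every applied field. Laminates cannot do this, so they do not generate all relative limits.
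$(4)$ We find exactly when the harmonic mean is the optimal lower bound on $B^\#$ that does not involve $A^*$.
\end{abstract}

\section{Introduction}

We first recall the two notions of convergence involved. Let $\Omega\subset\mathbb R^N$ be bounded and open, and let $A^\epsilon$ be symmetric matrix fields with $a_1I\le A^\epsilon\le a_2I$. Call $u^\epsilon$ a \emph{test sequence} if
\[
u^\epsilon\rightharpoonup u\ \text{ in }H^1(\Omega),\qquad
\dv(A^\epsilon\nabla u^\epsilon)\ \text{ converges strongly in }H^{-1}(\Omega).
\]
The sequence $A^\epsilon$ $H$-converges to $A^*$ if $A^\epsilon\nabla u^\epsilon\rightharpoonup A^*\nabla u$ in $L^2$ for all test sequences \cite{A,T}. A second quadratic energy of the same fields has its own macroscopic coefficient.

\begin{definition}[\cite{GV}]
A bounded sequence of symmetric matrix fields $B^\epsilon$ converges to $B^\#$ \emph{relative to} $A^\epsilon$ if $B^\epsilon\nabla u^\epsilon\cdot\nabla u^\epsilon\to B^\#\nabla u\cdot\nabla u$ in $\mathcal D'(\Omega)$ for all test sequences.
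\end{definition}

Throughout, $N\ge2$ and both media have two isotropic phases. Thus $A^\epsilon$ equals $a_1I$ on a set $\omega_{A^\epsilon}$ and $a_2I$ elsewhere, while $B^\epsilon$ equals $b_1I$ on a set $\omega_{B^\epsilon}$ and $b_2I$ elsewhere. Here $0<a_1<a_2$ and $0<b_1<b_2$. The two sets are unrelated, and their indicator functions converge weakly$^*$ to $\theta_A$ and $\theta_B$. The set $\G$ of possible $A^*$ was found by Murat and Tartar and by Lurie and Cherkaev; see \cite{A,T}. Our subject is the \emph{fibre} $\F(A^*)$, the set of all $B^\#$ compatible with given $\theta_A$, $\theta_B$ and $A^*\in\G$.

The matrix $B^\#$ arose in optimal control \cite{KP,KR}. When $B^\epsilon$ has the same geometry as $A^\epsilon$, it is a derivative of $A^*$ with respect to the conductivities, and it governs design problems whose cost depends on the gradient \cite{Gr,Lip}. For two conductivity problems on one planar geometry, exact coupled bounds are given in \cite{CG92}. Two independent geometries were considered by Ghosh and Vanninathan \cite{GV}. Their main result (\cite[Section 4.2 and Theorem 4.1]{GV}) asserts that four trace inequalities L1, L2, U1, U2 hold over all of $\G$ and describe the fibres, that laminates generate the fibres, and that $A^*$ and $B^\#$ commute.

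We use their four regimes and their normalization of the corrector. Their conclusions, however, have to be changed. To pass from the boundary of $\G$ to its interior, \cite{GV} replaces $\theta_A$ by another proportion for which $A^*$ is extremal. This changes the microstructure, and $B^\#$ changes with it. Example \ref{ex} below is a rank-two laminate violating L1.

Our first point is the correct form of the bounds (Theorem \ref{T1}). Let $d\ge0$ be the deficit of $A^*$ in the relevant Hashin--Shtrikman inequality. In each of the four regimes, the extreme value of the trace considered in \cite{GV} moves away from its boundary value like $\sqrt d$. We prove a bound of this form on all of $\G$, and show that near the boundary it is attained up to $O(d)$.

The second point concerns the fibres over the boundary (Theorem \ref{T2}). Each trace bound becomes a matrix inequality with a unique extremal matrix. If one phase of $B^\epsilon$ has proportion below an explicit threshold, we obtain the entire fibre. Fields in extremal microstructures are Hessians, a fact exploited in \cite{LJL,Liu}, and what we need is that these Hessians are nonnegative. For an exactly extremal geometry with regular interfaces one may appeal to the maximum principle, but an $H$-limit comes with neither property. We prove instead an integral inequality which is stable in $L^2$ (Lemma \ref{max}). A related positivity property for three materials is conjectured in \cite{CG26}; we do not address that conjecture.

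The third point is that for $N\ge3$ laminates cannot describe all the fibres (Theorem \ref{T3}). It is known that the determinant of the corrector can change sign in three dimensions, though not in a laminate \cite{BMN,BN}. Laminates are also known to be insufficient for coupled planar systems with anisotropic phases; see \cite{Bo} and the work of Cao cited there. Here there is one scalar equation with two isotropic phases, and the mechanism is the failure of unique continuation found by Pli\'s \cite{Pl} and Miller \cite{Mi}.

We do not determine every fibre. Far from the boundary of $\G$ our bounds are not claimed to be optimal, and over the boundary the fibre is found completely only in the range stated in Theorem \ref{T2}.

The plan is as follows. Section \ref{S2} reduces the problem to periodic media. The results are stated in Section \ref{S3}. Section \ref{S4} contains the constructions and Section \ref{S5} the bounds. Optimality is proved in Section \ref{S6}. Section \ref{S7} treats bounds not involving $A^*$, a question left open in \cite{GV}.

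\section{Properties of Relative Limits}\label{S2}

A \emph{marked microstructure} consists of a conductivity $a$ with values in $\{a_1,a_2\}$ and the indicator $\chi$ of a measurable set, the marked set. By the compactness theorem for relative limits (\cite[Section 2]{GV}, see also \cite{KP,KR}), any sequence of these has a subsequence with a limit
\[
z=(\theta_A,m,A^*,S,T).
\]
Here $m$ is the weak$^*$ limit of $\chi^\epsilon$ and, for all test sequences,
\begin{equation}\label{ST}
|\nabla u^\epsilon|^2\to S\nabla u\cdot\nabla u,\qquad
\chi^\epsilon|\nabla u^\epsilon|^2\to T\nabla u\cdot\nabla u\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
The limit is local, and $0\le T\le S\le A^*/a_1$. Compactness and locality are the only results of \cite{GV} that we use. If $B^\epsilon$ equals $\beta'I$ on the marked set and $\beta I$ elsewhere, then
\begin{equation}\label{BST}
B^\#=\beta S+(\beta'-\beta)T .
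\end{equation}

Let $z(y)=(\theta_A,m,A,S,T)(y)$ be periodic with respect to some lattice. We write $\av\cdot$ for the cell average, $\|\cdot\|$ for the associated $L^2$ norm and $|\cdot|$ for the Euclidean norm of vectors and matrices. The corrector $P$ of $A$ is the periodic matrix field whose columns are gradients and which satisfies $\av P=I$ and $\dv(AP)=0$ column by column. Put
\[
z^{\rm hom}=\big(\av{\theta_A},\av m,\av{P^TAP},\av{P^TSP},\av{P^TTP}\big).
\]
We identify a marked microstructure with the field $(1_{\{a=a_1\}},\chi,aI,I,\chi I)$. Let $\PP$ be the closure of the set of all $z^{\rm hom}$ coming from periodic marked microstructures. It is compact. The following is the usual local representation theorem (cf.\ \cite{A,Lip}) in our setting.

\begin{lemma}\label{loc}
{\rm(a)} A measurable field $z$ on $\Omega$ is a limit of marked microstructures if and only if $z(x)\in\PP$ a.e.

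{\rm(b)} If $z$ is measurable and periodic with values in $\PP$, then $z^{\rm hom}\in\PP$.
\end{lemma}

\begin{proof}
Suppose that marked microstructures have the limit $z$ on a cell $Y$, and extend them periodically. Their cell solutions are test sequences and converge weakly to those of $A^*(y)$. By Meyers' theorem (see \cite{A}) their gradients are bounded in $L^p(Y)$ for some $p>2$. Hence \eqref{ST} can be integrated over $Y$, which gives $z^{\rm hom}\in\PP$. In particular (a) implies (b). The map $z\mapsto z^{\rm hom}$ is continuous under convergence in measure on a fixed cell, since the correctors then converge strongly in $L^2$. Taking cubes which shrink to a Lebesgue point of $z$ proves necessity in (a).

For sufficiency, first let $z\in\PP$ be constant. Take periodic microstructures whose homogenized values tend to $z$, and rescale them so that the diameters of the cells tend to zero. Their cell solutions are test sequences which identify the limit as $z$. By locality, fields constant on the cubes of a grid are limits too. A general $z$ is the a.e.\ limit of such fields $z_k$. Let $(a_k^\epsilon,\chi_k^\epsilon)$ have the limit $z_k$, and solve
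\[
\dv(a_k^\epsilon\nabla u^j)=\dv(A^*e_j),\qquad u^j\in x_j+H^1_0(\Omega).
\]
Let $\epsilon\to0$ and then $k\to\infty$; in the second limit the solutions converge strongly in $H^1$ to $x_j$. The two indicator functions and the quantities $\nabla u^j$, $a_k^\epsilon\nabla u^j$, $\nabla u^i\cdot\nabla u^j$, $\chi_k^\epsilon\nabla u^i\cdot\nabla u^j$ are bounded in $L^1$. They converge in $\mathcal D'$ to $\theta_A$, $m$, $e_j$, $A^*e_j$, $S_{ij}$, $T_{ij}$. A diagonal sequence therefore has the limit $z$.
\end{proof}

It is thus enough to study constant limits: all results below apply pointwise to variable ones. The fibre $\F(A^*)$ is the image of a slice of $\PP$ under \eqref{BST}, and either phase of $B^\epsilon$ may be taken as the marked set. The fibre is compact. It is convex by (b), because $P=I$ when $A(y)$ is constant.

A \emph{laminate} is a finite binary tree. Its leaves are pure conductors, marked or unmarked, and each other node is obtained by homogenizing parallel layers of its two children. By (b) its value lies in $\PP$. A mean field $\xi$ at the root determines a field $E$ and a flux $J$ at each node. They are characterized by three conditions: $J=aE$ at the leaves, each parent is the weighted mean of its children, and the jumps between two children layered with normal $n$ satisfy
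\begin{equation}\label{jump}
[E]\parallel n,\qquad [J]\cdot n=0 .
\end{equation}
The numbers $S\xi\cdot\xi$ and $T\xi\cdot\xi$ are the sums of $|E|^2$, weighted by volume, over all leaves and over the marked leaves.

\section{Statement of Main Results}\label{S3}

Fix $\theta_A,\theta_B\in(0,1)$. Let $\underline a,\overline a$ and $\underline b,\overline b$ be the harmonic and arithmetic means of the phases. The set $\G$ consists of the symmetric matrices with $\underline aI\le A^*\le\overline aI$ and
\begin{equation}\label{HS}
\tr(A^*-a_1I)^{-1}\le\frac1{\underline a-a_1}+\frac{N-1}{\overline a-a_1},\qquad
\tr(a_2I-A^*)^{-1}\le\frac1{a_2-\underline a}+\frac{N-1}{a_2-\overline a}.
\end{equation}

To treat all cases together, call one conductor the \emph{host}, with conductivity $\alpha$, and the other the \emph{core}, with conductivity $\alpha'$ and proportion $\rho$. Set
\begin{equation}\label{W}
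\begin{gathered}
c=\frac{\alpha'}\alpha-1,\qquad W=\rho(\alpha'-\alpha)(A^*-\alpha I)^{-1},\\
M=\frac{W-I}c,\qquad d=N+c(1-\rho)-\tr W .
\end{gathered}
\end{equation}
Then $c>-1$, and on $\G$ we have $W>0$, $M\ge0$ and $d\ge0$. The inequality $d\ge0$ is the first bound in \eqref{HS} if $\alpha=a_1$, and the second if $\alpha=a_2$. Next mark one phase of $B^\epsilon$. Let $\beta'$ be its value, $m$ its proportion, and $\beta$ the other value. Define
\begin{equation}\label{B0}
B_0=\beta\big(I+c\rho(W^{-1}-W^{-2})\big)+(\beta'-\beta)\,m\,W^{-2},\qquad s=\sgn\big(c(\beta'-\beta)\big).
\end{equation}
The four possible choices, each with the condition $m\le\rho$, are the four regimes of \cite{GV}:
\[
\begin{array}{c|c|ccc|ccc|c}
&m\le\rho&\alpha&\alpha'&\rho&\beta&\beta'&m&s\\\hline
\mathrm{L1}&\theta_A\le\theta_B&a_1&a_2&1-\theta_A&b_1&b_2&1-\theta_B&+1\\
\mathrm{L2}&\theta_B\le\theta_A&a_2&a_1&\theta_A&b_2&b_1&\theta_B&+1\\
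\mathrm{U1}&\theta_A+\theta_B\le1&a_1&a_2&1-\theta_A&b_2&b_1&\theta_B&-1\\
\mathrm{U2}&\theta_A+\theta_B\ge1&a_2&a_1&\theta_A&b_1&b_2&1-\theta_B&-1
\end{array}
\]
Every pair $(\theta_A,\theta_B)$ belongs to a regime giving a lower bound and to one giving an upper bound.

\subsection{Trace bounds for arbitrary $A^*$}

\begin{theorem}\label{T1}
In any of the four regimes put
\[
\kappa=|c|\sqrt{\frac{(N-1)\,m(\rho-m)}{(1+c)(N+c)}} .
\]
{\rm(i)} For all $A^*\in\G$ and all $B^\#\in\F(A^*)$,
\begin{equation}\label{main}
s\tr\big(W(B^\#-B_0)W\big)\ \ge\ -2(b_2-b_1)\,\kappa\sqrt d-Cb_2\,d .
\end{equation}
The constant $C$ depends only on $N$ and $a_2/a_1$. In L1 and U1 one can take $C=a_2/a_1$.

\noindent{\rm(ii)} Let $m<\rho$. There is a constant $K$, independent of $A^*$, such that over every $A^*\in\G$ with $M\ge K\sqrt d\,I$ some laminate satisfies
\begin{equation}\label{sharp}
s\tr\big(W(B^\#-B_0)W\big)\ \le\ -2(b_2-b_1)\,\kappa\sqrt d+Kd .
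\end{equation}
\end{theorem}

The hypothesis of (ii) holds in a neighbourhood in $\G$ of any point with $d=0$ and $A^*<\overline aI$.

\subsection{Fibres over extremal $A^*$}

Let $d=0$, so that $\tr M=1-\rho$. Let $\lambda\in[0,1/2)$ be the least eigenvalue of $M$. Define a set $\K$ of symmetric matrices and a number $m_0<\rho$ by
\begin{align*}
\K&=\{X\ge0:\ \tr X\le2c+c^2\},& m_0&=\frac{\rho\lambda}{1-\lambda}&&\text{if }c>0,\\
\K&=\{-I\le X\le0:\ \tr(I+X)^{1/2}\ge N+c\},& m_0&=\frac{\rho\lambda^N}{1-\lambda}&&\text{if }c<0 .
\end{align*}
For $t\ge0$ put $\F_t=B_0+t(\beta'-\beta)\,W^{-1}\K\,W^{-1}$.

\begin{theorem}\label{T2}
Let $A^*\in\G$ and $d=0$. Then $\F(A^*)\subset\F_m$ for every $m\in(0,1)$. In the four regimes, that is for $m\le\rho$,
\[
\F_{\min(m,m_0)}\subset\F(A^*)\subset\F_m ,
\]
and the set on the left is realized by laminates. In particular:

\noindent{\rm(i)} $B_0$ is the least element of $\F(A^*)$, in the order of quadratic forms, in L1 and L2. It is the greatest element in U1 and U2.

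\noindent{\rm(ii)} If $m\le m_0$, then $\F(A^*)=\F_m$.

\noindent For $c>0$ the threshold is exact: $\F(A^*)\ne\F_m$ if $m>m_0$.
\end{theorem}

\subsection{Relative limits that are not limits of laminates}

\begin{theorem}\label{T3}
Put $m=1-\theta_B$ and $\gamma=(a_2-a_1)^2/(4a_1a_2)$.

\noindent{\rm(i)} Let $N\ge3$. There is $C_*=C_*(N,\theta_A,\theta_B)$ with the following property. Every symmetric $A^*$ with $C_*a_1I\le A^*\le C_*^{-1}a_2I$ is the $H$-limit of microstructures with proportions $\theta_A,\theta_B$ for which all test sequences satisfy
\[
(1-\chi_{\omega_{B^\epsilon}})\nabla u^\epsilon\to0\quad\text{strongly in }L^2_{\rm loc}(\Omega).
\]
For these microstructures $B^\#$ does not depend on $b_2$, and $B^\#\le(b_1/a_1)A^*$.

\noindent{\rm(ii)} For $N\ge2$, every limit of laminates with proportions $\theta_A,\theta_B$ satisfies
\[
B^\#\ge\frac{b_2}{a_2}\,m\,e^{-1-\gamma/m}A^* .
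\]
Hence, if $b_2/b_1>a_2e^{1+\gamma/m}/(a_1m)$, the pairs in {\rm(i)} lie outside the closure of the laminates of all ranks and all directions.
\end{theorem}

\subsection{Comparison with the earlier bounds}

After multiplication by a positive scalar, each of the four bounds in \cite[Section 4.2]{GV} takes the form
\begin{equation}\label{Psi}
s\tr(WB^\#W)\ge\Psi(A^*),
\end{equation}
with $\Psi$ smooth near $\{d=0\}$.

\begin{corollary}\label{cor}
Let $m<\rho$, and let $A_0\in\G$ have $d=0$ and $M>0$.

\noindent{\rm(a)} No bound \eqref{Psi} with $\Psi$ Lipschitz is both valid near $A_0$ and attained at $A_0$.

\noindent{\rm(b)} Exactly one matrix of $\F(A_0)$ minimizes the left side of \eqref{Psi}.

\noindent{\rm(c)} If $A_0$ is not a multiple of $I$, some $B^\#\in\F(A_0)$ does not commute with $A_0$.
\end{corollary}

By (a), none of the four earlier bounds is both valid and optimal. By (b), a trace inequality cannot describe the fibre even where it is valid. The following example can be checked independently of our theorems.

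\begin{example}\label{ex}
Let $N=2$, $a_1=1$, $a_2=10$. Layer the materials $(a_1,b_1)$ and $(a_2,b_2)$ with normal $e_2$ in proportions $1/9$ and $8/9$. This gives the conductivity $\diag(9,5)$. Layer the result with $(a_2,b_1)$, with normal $e_1$, in equal proportions. Then $\theta_A=1/18<\theta_B=5/9$ and
\[
A^*=\diag\big(\tfrac{180}{19},\tfrac{15}2\big),\qquad
B^\#=b_1\diag\big(\tfrac{362}{361},2\big)+\tfrac49(b_2-b_1)\diag\big(\tfrac{400}{361},\tfrac14\big).
\]
With $t=\tr(A^*-I)^{-1}=\frac{19}{161}+\frac2{13}$, the bound L1 of \cite{GV} reads
\[
\tr\big((B^\#-b_1I)(A^*-I)^{-2}\big)\ge\frac{9t-2}{11}\,b_1+\frac89\Big(\frac{t+1}{11}\Big)^2(b_2-b_1).
\]
The left side is less than $0.024\,b_1+0.010\,(b_2-b_1)$. The right side exceeds $0.040\,b_1+0.011\,(b_2-b_1)$.
\end{example}

\section{Optimal Microstructures}\label{S4}

In the first two subsections we divide the conductivities by $\alpha$, so that the host has conductivity $1$ and the core $1+c$. We apply $N$ loads at once, so fields and fluxes are matrices and \eqref{jump} holds for each column.

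\subsection{Laminates with a constant field in the core}

Say that a laminate has \emph{type} $(\rho_0,W_0)$ if its core has proportion $\rho_0$ and, under the mean field $W_0$, the average of the field over the core is $I$. Its mean flux is then $W_0+c\rho_0I$. So a laminate of type $(\rho,W)$ has the tensor $A^*$ related to $W$ by \eqref{W}. The next lemma is the classical sequential lamination.

\begin{lemma}[Coating]\label{coat}
Let a laminate have type $(\rho_0,W_0)$, and let $Y\ge0$ with $\tr Y<\rho_0$. By adding layers of host one obtains a laminate of type $(\rho_0-\tr Y,\,W_0+cY)$, with the same fields as before in the original leaves.
\end{lemma}

\begin{proof}
A layer of host with unit normal $n$ and field $W_0+c\rho_0\,n\otimes n$ satisfies \eqref{jump}. Adding it in proportion $t/\rho_0$ gives the type $(\rho_0-t,W_0+ct\,n\otimes n)$. Repeat this for each term of the spectral decomposition of $Y$.
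\end{proof}

Let $\Sigma=\{H=H^T\ge0:\tr H\le1\}$. For $H\in\Sigma$, a \emph{block of shape $H$} is a laminate with core proportion $1-\tr H$ whose field, under the mean field $I+cH$, equals $I$ throughout the core. Such blocks exist: use pure host if $\tr H=1$, and coat pure core otherwise. If two shapes differ by $t\,n\otimes n$, the mean fields differ by $ct\,n\otimes n$ and the mean fluxes by $ct(n\otimes n-I)$. So \eqref{jump} holds, and layering the two blocks with normal $n$ gives a block whose shape is the weighted mean. Laminates built in this way from prescribed fields are familiar in multiphase conductivity \cite{ACN,Liu}.

\begin{lemma}\label{atom}
Let $d=0$, and let $H\ge0$ have trace $1$ and rank $r$. There is a block of shape $M$ whose field equals $I+cH$ in a part of the host of proportion $\rho\lambda^r/(1-\lambda)$.
\end{lemma}

\begin{proof}
We may assume $\lambda>0$. Write $H=\sum_{i\le r}h_i\,n_i\otimes n_i$ with $h_i>0$ and orthonormal $n_i$. Take $2^r$ blocks, of shapes $\sum_i\varepsilon_ih_i\,n_i\otimes n_i$ with $\varepsilon_i\in\{0,1\}$. Layer them in pairs with normal $n_1$, then $n_2$, and so on, always giving the weight $\lambda$ to $\varepsilon_i=1$. The result has shape $\lambda H$. It contains the block of shape $H$, which is pure host, in proportion $\lambda^r$. Now coat with $Y=M-\lambda H\ge0$. The core proportion falls from $1-\lambda$ to $\rho$, so all earlier proportions are multiplied by $\rho/(1-\lambda)$.
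\end{proof}

\subsection{Laminates with two fields in the core}

\begin{lemma}\label{two}
Let $0<m<\rho$. There are $K_1,d_1>0$ with the following property. Let $W$ be symmetric, and let $M,d$ in \eqref{W} satisfy $0\le d\le d_1$ and $M\ge K_1\sqrt d\,I$. Then there is a laminate of type $(\rho,W)$, with marked proportion $m$, for which
\[
\big|\sgn(c)\big(\tr(WTW)-Nm\big)+2\kappa\sqrt d\,\big|\le K_1d .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Two cores.}
Put $\nu=m/\rho$ if $c>0$ and $\nu=1-m/\rho$ if $c<0$. Let $v=\nu(1-\nu)$. For small $h\ge0$ set
\begin{gather*}
H=\frac h{N-1}(I-e_1\otimes e_1),\qquad D=\diag(D_1,D_2,\dots,D_2),\\
D_1=\frac{1+c}{1+c-ch},\qquad D_2=\Big(1+\frac{ch}{N-1}\Big)^{-1},\\
G_1=(I+\nu(D-I))^{-1},\qquad G_2=DG_1 .
\end{gather*}
Take pure core with the field $G_1$, and a block of shape $H$ loaded so that its core field is $G_2$. The block has mean field $(I+cH)G_2$ and mean flux $((1+c-ch)I+cH)G_2$. The choice of $D$ is exactly \eqref{jump} for the normal $e_1$. Layer the two, giving the block the proportion
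\[
f=\frac\nu{1-(1-\nu)h}=\nu+vh+O(h^2).
\]
The core has proportion $1-fh$, and the share $f(1-h)/(1-fh)=\nu$ of it lies in the block. Since $(1-\nu)G_1+\nu G_2=I$, the laminate has type $(1-fh,W_h)$, where $W_h$ is diagonal and
\begin{align*}
(W_h)_{11}&=\frac{1+f(D_1-1)}{1+\nu(D_1-1)}=1+\frac{vch^2}{1+c}+O(h^3),\\
(W_h)_{jj}&=\frac1{1+\nu(D_2-1)}=1+\frac{\nu ch}{N-1}-\frac{vc^2h^2}{(N-1)^2}+O(h^3)\qquad(j\ge2).
\end{align*}
Its deficit is therefore
\begin{equation}\label{dh}
d(h)=N+cfh-\tr W_h=\frac{vc^2(N+c)}{(1+c)(N-1)}\,h^2+O(h^3).
\end{equation}

\noindent\textbf{Step 2: Reaching $W$.}
For small $d$ choose $h=O(\sqrt d)$ with $d(h)=d$. The matrix $Y=(W-W_h)/c=M+O(h)$ is nonnegative if $K_1$ is large. Equality of the deficits gives $\tr Y=1-fh-\rho$. Lemma \ref{coat} yields a laminate of type $(\rho,W)$. Its core carries the fields $G_1$ and $G_2$ in proportions $\rho(1-\nu)$ and $\rho\nu$.

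\noindent\textbf{Step 3: Marking.}
Mark the part of the core carrying $G_2$ if $c>0$, and the part carrying $G_1$ if $c<0$. In both cases the marked proportion is $m$. Up to $O(h^2)$,
\[
G_1=I-\nu(D-I),\qquad G_2=I+(1-\nu)(D-I),\qquad \tr(D-I)=-\frac{c^2h}{1+c}.
\]
Hence
\[
\sgn(c)\big(\tr(WTW)-Nm\big)=-\frac{2\rho vc^2h}{1+c}+O(h^2).
\]
By \eqref{dh} and $m(\rho-m)=\rho^2v$, the right side is $-2\kappa\sqrt d+O(d)$.
\end{proof}

\subsection{Shielding microstructures}

The next lemma is a form of the counterexample of Pli\'s and Miller \cite{Pl,Mi}; see also \cite{KLP}. The idea of passing alternately between modes in two periodic variables is theirs. We give a proof because we need particular Cauchy data.

\begin{lemma}\label{PM}
On $(\mathbb R/2\pi\mathbb Z)^2\times[0,\infty)$, with coordinates $(x,y,t)$, there are a $C^1$ function $u$ and a bounded divergence-free field $J$, both vanishing for $t\ge t_*$ with some finite $t_*$, such that
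\begin{equation}\label{cone}
J\cdot\nabla u\ge\tfrac12|\nabla u|^2,\qquad |J|\le10|\nabla u|,\qquad J_3=\partial_tu ,
\end{equation}
and such that $u=\cos x$, $\partial_tu=-3\cos x$ at $t=0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth with values in $[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0\le t\le L+4$ put $u_0=f(t)\cos x+g(t)\cos2y$, where
\[
f=e^{-3t}\zeta(L-t),\qquad g=\varepsilon\,\zeta(t)\exp\big(-2t-\tfrac12((t-L)^+)^2\big).
\]
On $[0,L]$, the function $g''-4g$ is supported in $[0,1]$ and is $O(\varepsilon)$. The function $f''-9f$ is supported in $[L-1,L]$ and is $O(e^{-3L})$. Choose $\varepsilon<1$ small and then $L>2$ large, so that
\[
|g''-4g|\le f/2,\qquad |f''-9f|\le g/2\qquad\text{on }[0,L].
\]
The fields
\[
V_1=\big(2\sin^22y\,\sin x,\ \tfrac12\sin2y\cos2y\cos x,\ 0\big),\quad
V_2=\big(\sin x\cos x\cos2y,\ \sin^2x\,\sin2y,\ 0\big)
\]
satisfy $\dv V_1=\cos x$, $|V_1|\le2|\sin2y|$, $\dv V_2=\cos2y$ and $|V_2|\le|\sin x|$. For $t\le L$ set
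\[
J_0=\diag(9,1,1)\nabla u_0-(f''-9f)V_1-(g''-4g)V_2 .
\]
This field is divergence-free. At each $t$ at most one of the two corrections is nonzero, and its length is at most $|\nabla u_0|/2$. So \eqref{cone} holds. For $L<t\le L+4$ we have $f=0$ and $g''/g=(2+t-L)^2-1\in[3,35]$. There $J_0=\diag(1,g''/(4g),1)\nabla u_0$ is divergence-free and satisfies \eqref{cone}.

At $t=L+4$ we have $u_0=\mu\cos2y$ and $\partial_tu_0=-6\mu\cos2y$, with $0<\mu<1/2$. These are the data of $\mu u_0(2y,2x,2t)$ at $t=0$. We can therefore continue with a copy of $(u_0,J_0)$ in which $x$ and $y$ are exchanged, lengths are halved and the potential is multiplied by $\mu$. Repeat this indefinitely. The copies fill $0\le t<t_*=2(L+4)$, and in the $k$th copy $u$, $\nabla u$ and $J$ are $O((2\mu)^k)$. Extend by zero. The normal flux $\partial_tu$ is continuous, so $\dv J=0$ across all interfaces.
\end{proof}

\begin{lemma}\label{shield}
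Let $N\ge3$ and $0<\mu<1$. There is $\Lambda=\Lambda(N,\mu)\ge1$ with the following property. For every symmetric $A>0$ and every $\xi\in\mathbb R^N$ there is a periodic symmetric field $A(y)$, with $\Lambda^{-1}A\le A(y)\le\Lambda A$ and effective tensor $A$, whose corrector satisfies $P\xi=0$ on a set of proportion $\mu$.
\end{lemma}

\begin{proof}
In the square $(0,2\pi)^2$ choose finitely many disjoint closed discs of total proportion greater than $\mu$, and consider the cylinders over them in the torus $(\mathbb R/2\pi\mathbb Z)^3$. Outside the cylinders let $U$ be the first coordinate function and let $\widetilde J=e_1$. For a disc with centre $(p_1,p_2)$ and radius $r$, parametrize a shell by
\[
\Phi(x,y,t)=\big(p_1+r(1-\delta t)\cos x,\ p_2+r(1-\delta t)\sin x,\ y\big),\qquad0\le t\le t_* .
\]
Choose $\delta>0$ so small that the inner cylinders still have total proportion greater than $\mu$. With $(u,J)$ from Lemma \ref{PM}, define in the shell
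\[
U\circ\Phi=p_1+ru,\qquad \widetilde J\circ\Phi=\frac r3\,\frac{D\Phi\,J}{|\det D\Phi|}.
\]
In the inner cylinder set $U=p_1$ and $\widetilde J=0$. On the outer surface $U=p_1+r\cos x$, and the outward flux is $\cos x$. These agree with the exterior values. Thus $E=\nabla U$ is a periodic gradient with mean $e_1$, and $\dv\widetilde J=0$. By \eqref{cone}, $\widetilde J\cdot E\ge C^{-1}|E|^2$ and $|\widetilde J|\le C|E|$ for some $C$. If $N>3$, extend both fields independently of the other variables.

Put
\[
A_1=\frac{\widetilde J\otimes\widetilde J}{\widetilde J\cdot E}+I-\frac{E\otimes E}{|E|^2}\quad\text{where }E\ne0,\qquad A_1=I\quad\text{elsewhere}.
\]
Then $A_1E=\widetilde J$. The first expression is positive definite and depends continuously on $(E,\widetilde J)/|E|$, which lies in a compact set. Hence $\Lambda^{-1}A_1^*\le A_1\le\Lambda A_1^*$ for some $\Lambda$, where $A_1^*$ is the effective tensor.

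Finally let $G=A^{1/2}O(A_1^*)^{-1/2}$, with $O$ orthogonal and chosen so that $\xi$ is a multiple of $G^{-T}e_1$. The field $A(y)=GA_1(G^{-1}y)G^T$ has effective tensor $GA_1^*G^T=A$ and satisfies the stated bounds. For this field $P\xi$ is a multiple of $G^{-T}E(G^{-1}y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(i)}]
There is $C_0=C_0(N,\theta_A)$ such that $C_0a_1I\le A\le C_0^{-1}a_2I$ implies $A\in\G$. Indeed, $\underline a\le a_1/\theta_A$ and $\overline a\ge(1-\theta_A)a_2$. The left sides in \eqref{HS} are at most $N/((C_0-1)a_1)$ and $N/((1-C_0^{-1})a_2)$, while the right sides are at least $\theta_A/a_1$ and $(1+(N-1)/\theta_A)/a_2$.

Let $\mu=m^{1/N}$, take $\Lambda$ from Lemma \ref{shield}, and put $C_k=\Lambda^kC_0$. We prove the following by induction on $k$.

\smallskip
\emph{If $C_ka_1I\le A\le C_k^{-1}a_2I$ and $\xi_1,\dots,\xi_k\in\mathbb R^N$, then $\PP$ contains a point $(\theta_A,\mu^k,A,S,T)$ with $T\xi_1=\dots=T\xi_k=0$.}
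\smallskip

For $k=0$, realize $A\in\G$ and mark everything. For $k\ge1$, apply Lemma \ref{shield} to $A$ and $\xi_k$. Let $Z$ be a set of proportion $\mu$ on which $P\xi_k=0$. For $y\in Z$, choose $z(y)\in\PP$ by the induction hypothesis, applied to $A(y)$ and $P(y)\xi_1,\dots,P(y)\xi_{k-1}$. For $y\notin Z$, choose an unmarked point $z(y)=(\theta_A,0,A(y),S(y),0)\in\PP$. In each case the admissible points form a nonempty subset of the compact set $\PP$, with closed graph as a function of $(A(y),P(y))$. The Kuratowski--Ryll-Nardzewski theorem therefore allows a measurable choice. By Lemma \ref{loc}(b), $z^{\rm hom}\in\PP$. Its marked proportion is $\mu^k$, and $T(y)P(y)\xi_j=0$ a.e.\ for all $j\le k$. This completes the induction.

Taking $k=N$, $\xi_j=e_j$ and $C_*=C_N$ gives $T=0$. Realize this point by Lemma \ref{loc}(a), and let the marked set be the phase $b_2$. Then \eqref{ST} gives the strong convergence, and $B^\#=b_1S\le(b_1/a_1)A^*$.
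\end{proof}

\section{Proof of the Bounds}\label{S5}

In the first three subsections we consider a periodic marked microstructure. The quantities $\rho,m,W,M,d$ are its own, and $C$ denotes constants depending only on $N$ and $c$.

\subsection{Identities for the normalized corrector}

Let $\eta$ be the indicator of the core, so that $a=\alpha(1+c\eta)$. Put
\[
Q=PW,\qquad R=\eta(Q-I).
\]
From $A^*=\alpha(I+c\av{\eta P})$ we get $\av{\eta Q}=\rho I$, that is, $\av R=0$. Hence $\av{\eta Q^TQ}=\rho I+\av{R^TR}$. The energy identity $\av{aQ^TQ}=WA^*W=\alpha(W^2+c\rho W)$ now gives
\[
WSW=W^2+c\rho(W-I)-c\av{R^TR}.
\]
With \eqref{BST} and \eqref{B0} this yields
\begin{equation}\label{id1}
W(B^\#-B_0)W=(\beta'-\beta)\av{\chi(Q^TQ-I)}-\beta c\av{R^TR}.
\end{equation}

Let $\Gamma$ be the orthogonal projection onto periodic gradients of mean zero, acting on columns. At a frequency $k\ne0$ its symbol is $n\otimes n$, with $n=k/|k|$. The cell equation $\Gamma((1+c\eta)Q)=0$ becomes
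\begin{equation}\label{QH}
Q=I+cH-c\,\Gamma R,\qquad H:=M-\Gamma(\eta I).
\end{equation}
The field $H$ is symmetric. With $p=\tr\Gamma R$, $q=d+cp$ and $\tau=\tr R$, we have
\begin{equation}\label{traces}
\tr H=1-\eta-d/c,\qquad \tr Q-N=c(1-\eta)-q,\qquad \tau=-\eta q .
\end{equation}

\begin{lemma}\label{deficit}
We have
\begin{equation}\label{id2}
\|R\|^2+c\|\Gamma R\|^2=\rho d .
\end{equation}
In particular $\|R\|^2+\|\eta H\|^2\le Cd$. Moreover $|\av{\chi_F\tau}|\le\kappa\sqrt d$ for every subset $F$ of the core of proportion $m$.
\end{lemma}

\begin{proof}
Since $\av\tau=0$, \eqref{traces} gives $c\av{\eta p}=-\rho d$. Pair \eqref{QH} with $R$ and use $\av R=0$:
\[
\|R\|^2=\av{R:(Q-I)}=-c\av{\eta p}-c\|\Gamma R\|^2 .
\]
This is \eqref{id2}. It implies $\min(1,1+c)\|R\|^2\le\rho d$, and $\eta H=R/c+\eta\Gamma R$ gives the bound on $\eta H$.

At the frequency $k$, write $\widehat R$ in an orthonormal basis whose first vector is $n$. Then $\widehat p=\widehat R_{11}$ and
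\[
|\widehat R|^2+c|\widehat{\Gamma R}|^2=(1+c)\sum_j|\widehat R_{1j}|^2+\sum_{i\ge2}\sum_j|\widehat R_{ij}|^2
\ge(1+c)|\widehat p|^2+\frac{|\widehat\tau-\widehat p|^2}{N-1}.
\]
Summing over $k$ gives $\rho d\ge(1+c)\|p\|^2+\|\tau-p\|^2/(N-1)$. By \eqref{traces}, $\|\tau\|^2=-\av{\tau q}=-c\av{\tau p}$. Hence $\av{\tau(\tau-p)}=(1+c)\|\tau\|^2/c$, and the Cauchy--Schwarz inequality gives
\[
\|p\|\ge\frac{\|\tau\|}{|c|},\qquad \|\tau-p\|\ge\frac{(1+c)\|\tau\|}{|c|}.
\]
It follows that
\[
\rho d\ge\frac{(1+c)(N+c)}{(N-1)c^2}\,\|\tau\|^2 .
\]
Finally, $\av{\chi_F\tau}=\av{(\chi_F-m\eta/\rho)\tau}$ and $\|\chi_F-m\eta/\rho\|^2=m(\rho-m)/\rho$.
\end{proof}

\subsection{A maximum principle that is stable in $L^2$}

For a unit vector $e$, let $\Gamma_e$ be the scalar multiplier with symbol $(k\cdot e)^2/|k|^2$ for $k\neq0$ and $0$ for $k=0$. Then $He\cdot e=Me\cdot e-\Gamma_e\eta$. Write $v^-=\max(-v,0)$.

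\begin{lemma}\label{max}
Let $\eta\ge0$ be any periodic function in $L^2$, let $\sigma\ge0$ be a constant, and put $v=\sigma-\Gamma_e\eta$. Then
\[
\av{(v^-)^2}\le\av{\eta\,v^-}.
\]
\end{lemma}

Differentiating a function of heat extensions is a known way to estimate second-order Riesz transforms \cite{NV}. Here it is essential that the heat flow acts in the direction $e$ only.

\begin{proof}
By mollification we may assume $\eta$ smooth. Let $\eta_t=e^{t\partial_e^2}\eta\ge0$ and $v_t=\sigma-\Gamma_e\eta_t$. Both solve the heat equation in the direction $e$, and $\Delta v_t=-\partial_e^2\eta_t$. Only frequencies with $k\cdot e\ne0$ occur in $v_t-\sigma$, so $v_t\to\sigma$ uniformly as $t\to\infty$.

Let $g$ be smooth, convex, nonincreasing and zero on $[0,\infty)$. Put $G(v)=2\int_v^0g$. Testing $\Delta v_t=-\partial_e^2\eta_t$ with $g(v_t)$ gives, with the index $t$ omitted,
\[
\av{g'(v)\,\partial_ev\,\partial_e\eta}=-\av{g'(v)|\nabla v|^2}.
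\]
Integrating by parts in the direction $e$, we obtain
\begin{align*}
\frac d{dt}\av{G(v)-\eta g(v)}
&=\av{\eta g''(v)(\partial_ev)^2}+2\av{g'(v)\,\partial_ev\,(\partial_ev+\partial_e\eta)}\\
&=\av{\eta g''(v)(\partial_ev)^2}-2\av{g'(v)\big(|\nabla v|^2-(\partial_ev)^2\big)}\ \ge0 .
\end{align*}
The average $\av{G(v)-\eta g(v)}$ tends to $0$ as $t\to\infty$, so it is nonpositive at $t=0$. Let $g$ converge uniformly to $v\mapsto v^-$.
\end{proof}

\begin{lemma}\label{pos}
For each $\varepsilon>0$ there is a function $Z_\varepsilon\ge0$ such that the least eigenvalue of the field $H$ in \eqref{QH} satisfies
\[
\lambda_{\min}(H)^-\le\varepsilon(1+|H|)+Z_\varepsilon,\qquad \|Z_\varepsilon\|^2\le C(N,c,\varepsilon)\,d .
\]
\end{lemma}

\begin{proof}
As $M\ge0$, Lemma \ref{max} applies to $v=He\cdot e+\varepsilon$. Using $(h+\varepsilon)^-\le h^2/(4\varepsilon)$ and Lemma \ref{deficit}, we get
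\[
\|(He\cdot e+\varepsilon)^-\|^2\le\frac{\|\eta H\|^2}{4\varepsilon}\le\frac{Cd}\varepsilon .
\]
Take $Z_\varepsilon=\sum_e(He\cdot e+\varepsilon)^-$, where $e$ runs over a finite $(\varepsilon/2)$-net of the unit sphere. Some $e$ in the net has $He\cdot e\le\lambda_{\min}(H)+\varepsilon|H|$, which gives the pointwise bound.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(i)}

Assume $m\le\rho$, and let $k=\av{\chi(1-\eta)}$ be the proportion of marked host. Enlarge the marked part of the core to a subset $F$ of the core of proportion $m$. Then $\|\chi_F-\chi\eta\|^2=k$ and $\|\chi_F-\chi\|^2=2k$. By \eqref{id1},
\begin{equation}\label{id3}
s\tr\big(W(B^\#-B_0)W\big)=(b_2-b_1)\sgn(c)\av{\chi(|Q|^2-N)}-s\beta c\|R\|^2 .
\end{equation}

\noindent\textbf{Step 1: Bounds L1 and U1 ($c>0$).}
We have $|Q|^2-N\ge2(\tr Q-N)$. By \eqref{traces} and Lemma \ref{deficit},
\begin{align*}
\av{\chi(|Q|^2-N)}&\ge2ck+2\av{\chi_F\tau}-2\av{(\chi-\chi_F)q}\\
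&\ge2ck-2\kappa\sqrt d-2\sqrt{2k}\,\|q\|\ \ge\ -2\kappa\sqrt d-\|q\|^2/c .
\end{align*}
Since $W\ge I$, we have $d\le c(1-\rho)$. Also $\av p=0$ and $\|p\|^2\le\|\Gamma R\|^2\le\rho d/(1+c)$. Hence $\|q\|^2=d^2+c^2\|p\|^2\le cd$. Together with $\|R\|^2\le d$ and \eqref{id3}, this proves \eqref{main} with $C=1+c=a_2/a_1$.

\medskip
\noindent\textbf{Step 2: Bounds L2 and U2 ($-1<c<0$).}
Now $d\le N$. Use $|H|\le\tr H+2N\lambda_{\min}(H)^-$, and apply Lemma \ref{pos} with $\varepsilon=1/(22N)$. With $Z=d+|\Gamma R|+Z_\varepsilon$ we obtain
\[
|H|\le\tfrac65+CZ,\qquad \|Z\|^2\le Cd .
\]
In the host, \eqref{QH} and \eqref{traces} then give
\[
|Q|^2-N=2(c-q)+c^2|H-\Gamma R|^2\le-2|c|+CZ+|c|\big(\tfrac65+CZ\big)^2\le-\tfrac12|c|+CZ^2 .
\]
The last step uses $2-\frac{36}{25}>\frac12$ and Young's inequality. In the core, $|Q|^2-N=2\tau+|R|^2$. Therefore
\[
\av{\chi(|Q|^2-N)}\le2\kappa\sqrt d+2\sqrt k\,\|\tau\|+\|R\|^2-\tfrac12|c|k+C\|Z\|^2\le2\kappa\sqrt d+Cd .
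\]
With \eqref{id3} this proves \eqref{main}.

\medskip
\noindent\textbf{Step 3: Passage to $\PP$.}
Both sides of \eqref{main} are continuous in the data. If $m=\rho$ in the limit, an approximating microstructure may have $m_j>\rho_j$. In that case unmark a part of proportion $m_j-\rho_j$ on which $|P|$ is smallest. This changes $\tr T$ by at most $(1-\rho_j/m_j)\tr T$, which tends to zero. So \eqref{main} holds for all limits. \qed

\subsection{The bound for laminates: proof of Theorem \ref{T3}(ii)}

Consider a laminate under a mean field $\xi\ne0$, with the phase $b_2$ marked. Divide all fluxes by $\sqrt{a_1a_2}$. At each node put
\[
w=E\cdot J,\qquad k=\frac{|E|^2+|J|^2}w .
\]
We have $w>0$ at every node. Indeed, if a child had $E=J=0$, then \eqref{jump} would give $w=0$, and so $E=0$, at its parent and eventually at the root.

We claim that $\log w+k^2/4$ is convex on the segment joining two children. (Rank-one convex functions of this general shape are studied in the plane in \cite{VMGN}.) On the segment $E'\cdot J'=0$, so $w$ is affine and positive. Put $\ell=w'/w$. Then
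\[
(\log w)''=-\ell^2,\qquad k''=\frac2w\big(|E'-\ell E|^2+|J'-\ell J|^2\big).
\]
Since $(E'-\ell E)\cdot J+(J'-\ell J)\cdot E=-\ell w$, the Cauchy--Schwarz inequality gives $kk''\ge2\ell^2$. Thus $(k^2/4)''\ge\ell^2$, which proves the claim.

At the root $k\ge2$. At every leaf $k^2/4=(a_1+a_2)^2/(4a_1a_2)=1+\gamma$. Let $\av\cdot$ now denote the average over the leaves, so that the value of $w$ at the root is $\av w$. The claim, followed by concavity of the logarithm on the marked and unmarked leaves, gives
\[
\log\av w-\gamma\le\av{\log w}\le m\log\frac{\av{\chi w}}m+(1-m)\log\frac{\av w}{1-m}.
\]
As $-(1-m)\log(1-m)\le m$, we get $\av{\chi w}\ge m\,e^{-1-\gamma/m}\av w$. Hence
\[
a_2\,T\xi\cdot\xi\ge m\,e^{-1-\gamma/m}A^*\xi\cdot\xi .
\]
This inequality passes to limits of laminates, and $B^\#\ge b_2T$. \qed

\section{Optimality of the Bounds and of the Fibres}\label{S6}

By \eqref{id1} and Lemma \ref{deficit}, every point of $\PP$ with $0<\theta_A<1$ satisfies
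\begin{equation}\label{id4}
\big|W(B^\#-B_0)W-(\beta'-\beta)(WTW-mI)\big|\le Cb_2\,d .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(ii)}]
The matrix $M$ is bounded on $\G$. For large $K$, the hypothesis $M\ge K\sqrt d\,I$ therefore forces $d\le d_1$. Combine Lemma \ref{two} with \eqref{id4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
When $d=0$, \eqref{id4} shows that $B^\#\in\F_t$ if and only if $WTW-mI\in t\K$.

\medskip
\noindent\textbf{Step 1: The set $\K$.}
Put $X(H)=(I+cH)^2-I$. The set $\K$ is compact and contains $X(H)$ for every $H\in\Sigma$. It is convex; for $c<0$ this is the concavity of the trace of the square root.

If $c>0$, the spectral theorem shows that $\K$ is the convex hull of $0$ and the matrices $X(n\otimes n)=(2c+c^2)\,n\otimes n$. If $c<0$, it is the convex hull of $0$ and the $X(H)$ with $H\in\Sigma$, $\tr H=1$. To see this, let $0\ne X\in\K$ and increase $t$ from $1$. Since $N+c>N-1$, the function $\tr(I+tX)^{1/2}$ reaches $N+c$ before $I+tX$ becomes singular. At that value $tX=X(H)$, where $H=((I+tX)^{1/2}-I)/c$ is nonnegative with trace $1$.

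\medskip
\noindent\textbf{Step 2: The outer inclusion.}
Take periodic marked microstructures whose data converge to a point with $d=0$. Their fields $H$ are bounded in $L^2$. Lemma \ref{pos}, with $\varepsilon$ arbitrary, gives $\|\lambda_{\min}(H)^-\|\to0$. Also $\tr H\le1+o(1)$ by \eqref{traces}. If $\widetilde H$ is the pointwise nearest point of $\Sigma$, it follows that $\|H-\widetilde H\|\to0$. By \eqref{QH} and Lemma \ref{deficit}, $\|Q-I-c\widetilde H\|\to0$. Hence the limit satisfies
\[
WTW-mI=\lim\,\av{\chi X(\widetilde H)}\in m\K .
\]

\noindent\textbf{Step 3: The inner inclusion.}
Let $m\le\rho$ and $t=\min(m,m_0)$. Marking a part of proportion $m$ of the core of a block of shape $M$ gives $WTW-mI=0$. Next let $H\in\Sigma$ have trace $1$, and rank one if $c>0$. In the block of Lemma \ref{atom}, mark host carrying the field $I+cH$ in proportion $t$, and core in proportion $m-t$. This gives $WTW-mI=tX(H)$. All these laminates have the same $\theta_A$, $m$ and $A^*$, so layering them produces their convex combinations. By Step 1 we obtain all of $t\K$.

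Assertion (ii) follows. Assertion (i) follows because $0\in\K$ and $\sgn(c)X\ge0$ for all $X\in\K$.

\medskip
\noindent\textbf{Step 4: The threshold for $c>0$.}
Let $Me=\lambda e$ with $|e|=1$, and suppose that $WTW-mI=mX(e\otimes e)$ is attained. Take a sequence as in Step 2 and put $v=He\cdot e$. On $\Sigma$ we have $X(\widetilde H)e\cdot e\le(2c+c^2)\widetilde He\cdot e$ and $0\le\widetilde He\cdot e\le1$. Hence $\|\chi(v-1)\|\to0$. Also $\|\eta v\|\to0$, and so $\av{\chi\eta}\to0$. Now $\av v\to\lambda$ and $v-\av v=-\Gamma_e\eta$. Since $0\le\Gamma_e\le1$,
\[
\|v-\av v\|^2\le\av{\eta\,\Gamma_e\eta}=\av{\eta(\av v-v)}\to\rho\lambda .
\]
Retaining on the left only the marked set and the core gives $m(1-\lambda)^2+\rho\lambda^2\le\rho\lambda$. This is $m\le m_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{T2}(i) and $W>0$, the left side of \eqref{Psi} is minimized over $\F(A_0)$ at $B_0$ and nowhere else. This is (b).

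If \eqref{Psi} is valid and attained at $A_0$, then $\Psi-s\tr(WB_0W)$ vanishes at $A_0$. For small $d>0$, Lemma \ref{two} applies to $W=W(A_0)-(d/N)I$. It gives a laminate with $|A^*-A_0|=O(d)$ which satisfies \eqref{sharp}. If $\Psi$ is Lipschitz, \eqref{Psi} then yields $\kappa\sqrt d\le O(d)$. This is impossible, since $\kappa>0$, and (a) follows.

Finally, $M>0$ gives $m_0>0$. So $\F(A_0)$ has nonempty interior in the symmetric matrices, which proves (c).
\end{proof}

\section{Application: Bounds Not Involving $A^*$}\label{S7}

The problem of bounding $B^\#$ optimally in terms of the phases and their proportions alone is left open in \cite{GV}. We consider its scalar form from below. Let $b_*$ be the largest number such that $B^\#\ge b_*I$ for all microstructures with proportions $\theta_A,\theta_B$. It is the least $B$-energy under a unit mean field when both geometries are free.

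\begin{theorem}\label{T4}
{\rm(i)} For $N\ge2$ we have $b_*\ge\underline b$, with equality if and only if
\begin{equation}\label{range}
\frac{a_1}{b_1}\le\frac{\overline a}{\overline b}\le\frac{a_2}{b_2}.
\end{equation}
In that case a rank-two laminate is optimal.

\noindent{\rm(ii)} Let $N\ge3$, let $m,\gamma,C_*$ be as in Theorem \ref{T3}, and let $a_2/a_1\ge C_*^2$. Then $b_*\le C_*b_1$, whatever the value of $b_2$. If $b_2/b_1>C_*a_2e^{1+\gamma/m}/(a_1m)$, then $b_*$ is strictly smaller than the corresponding infimum over laminates.
\end{theorem}

\begin{proof}
(i) Consider a periodic microstructure with $B=bI$, a unit vector $e$ and the field $E=Pe$. Then
\[
\av{b|E|^2}=\underline b+\av{b\,|E-\underline b\,e/b|^2},
\]
so $b_*\ge\underline b$. If equality holds, then $\|E-\underline b\,e/b\|\to0$ along a minimizing sequence. Pass to a subsequence along which the mean of $a$ over the phase $b_j$ converges to some $\overline a_j\in[a_1,a_2]$. The cell equation gives $\av{aE\cdot(E-e)}=0$. In the limit,
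\[
\frac{\overline a_1}{b_1}\,\theta_B\Big(\frac{\underline b}{b_1}-1\Big)+\frac{\overline a_2}{b_2}\,(1-\theta_B)\Big(\frac{\underline b}{b_2}-1\Big)=0 .
\]
The factors multiplying $\overline a_1/b_1$ and $\overline a_2/b_2$ are nonzero and opposite. Hence $\overline a_1/b_1=\overline a_2/b_2=\overline a/\overline b$, which implies \eqref{range}.

Conversely, under \eqref{range} the numbers $\overline a_j=b_j\overline a/\overline b$ lie in $[a_1,a_2]$. Fill the phase $b_j$ with layers of $a_1$ and $a_2$ having normal $e_2$ and arithmetic mean $\overline a_j$. Then layer the two results with normal $e_1$ in proportions $\theta_B$ and $1-\theta_B$. The mean of $a$ is $\overline a$, so $a_1$ has proportion $\theta_A$. The field $E=\underline b\,e_1/b$ satisfies \eqref{jump} at every node. Thus $B^\#e_1\cdot e_1=\underline b$.

(ii) Theorem \ref{T3}(i) with $A^*=C_*a_1I$ gives $b_*\le C_*b_1$. By Theorem \ref{T3}(ii), every laminate satisfies $B^\#\ge b_2(a_1/a_2)\,m\,e^{-1-\gamma/m}I$.
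\end{proof}

\begin{remark}
The value of $b_*$ outside the range \eqref{range} remains open. We also do not know whether laminates generate all the fibres when $N=2$, or when $a_2/a_1$ is close to $1$.
\end{remark}

\end{document}
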